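\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\half}{\tfrac12}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vE}{\vec E}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The critical limit of quantum mechanics\\ in the non-commutative plane, and the Hall law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum dynamics of an ``exotic'' particle in an anharmonic or disordered potential is determined, with error bounds, as its effective mass tends to zero. Under a gap condition, verified for three classes of potentials, wave packets obey the Hall law in an averaged electric field. The Faddeev--Jackiw reduced motion is recovered in a joint classical limit. At fixed $\hbar$ the Peierls substitution fails: bounded disorder of any strength drops out, and all potentials asymptotic to $g|x|^a$, with $g>0$ and $a>2$, lead to the same harmonic oscillator.
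\end{abstract}

\section{Introduction}

A charged particle in the non-commutative plane has a critical magnetic field, $B_c=1/\theta$, where $\theta$ is the non-commutative parameter \cite{DH0,NaPo,BNS}. Duval and Horv\'athy \cite{DH0,DH} showed that the effective mass $m^*=m(1-\theta B)$ vanishes there, and that Faddeev--Jackiw reduction \cite{FaJa} leaves a Chern--Simons particle \cite{DJT} which obeys the Hall law.

This reduction is classical. At the quantum level the lowest Landau level condition is imposed in \cite{DH}, and the Hamiltonian is taken to be the potential evaluated on the guiding center (the ``Peierls substitution''). The unreduced quantum problem with a general potential is left open there. The spectrum of the reduced model was later found to depend on the quantization scheme, and no scheme could be singled out \cite{Hor}. For subsequent work see \cite{HP,HMS,ZZZH}.

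Below we quantize first and then let $m^*\to0$. The outcome is governed by the area
\begin{equation}
\lambda=\hbar\,\theta\,\frac{m}{|m^*|}
\label{lambda}
\end{equation}
over which the position fluctuates. We construct a reduced Hamiltonian for each $\lambda$. Under a gap condition, we prove that it gives both the motion of wave packets, Eq.~(\ref{main}), and the low-lying spectrum, Eq.~(\ref{spectrum}). The constants in these estimates do not depend on $\lambda$. The classical result of \cite{DH0,DH} is the end $\lambda\to0$ of this family, and the critical point of \cite{NaPo,BNS} corresponds to finite $\lambda$.

The quantum limit proper, with $\hbar$ fixed, is the other end, $\lambda\to\infty$. There the reduced Hamiltonian becomes a polynomial of degree at most two. For two large classes of potentials we compute it, Eqs.~(\ref{limit}) and (\ref{Hred}), and find that it depends only on the behavior of the potential at infinity. Quantization and reduction therefore do not commute. Two examples complete the paper.

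\section{Two commuting planes}

We take $\theta>0$ and $B$ constant, and use units in which the charge, $m$ and $\theta$ are equal to one. Put $\mu=m^*/m=1-B$, with $0<|\mu|\le1$, so that $\lambda=\hbar/|\mu|$. The model of \cite{DH} is defined by
\begin{equation}
[x_1,x_2]=\frac{i\hbar}{\mu},\qquad
[x_i,p_j]=\frac{i\hbar}{\mu}\,\delta_{ij},\qquad
[p_1,p_2]=\frac{i\hbar B}{\mu},\qquad
H=\half p^2+\widehat V .
\label{comm}
\end{equation}
As in \cite{BNS,HP}, we trade the momentum for $y_i=x_i+\eps_{ij}p_j$, which at $B=B_c$ is the guiding center. Then (\ref{comm}) gives
\begin{equation}
[x_i,y_j]=0,\qquad [y_1,y_2]=-i\hbar,\qquad
H=A-x\cdot y+\half y^2,\qquad A=\half x^2+\widehat V .
\label{split}
\end{equation}
The Hilbert space is $\cF_x\otimes\cF_y$, each factor carrying an irreducible representation of a Heisenberg algebra. The first has ``Planck constant'' $\lambda$, so that $(x-q)^2\ge\lambda$ for every point $q$ of the plane.

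Unless otherwise stated, the potential is quantized by anti-normal ordering, the rule suggested in \cite{DH} for the reduced model,
\begin{equation}
\widehat V=\int V(z)\,|z\ra\la z|\,\frac{d^2z}{2\pi\lambda}.
\label{antinormal}
\end{equation}
Here $|z\ra\in\cF_x$ is the coherent state centered at $z\in\mathbb R^2$. This rule preserves inequalities, commutes with translations and rotations, and gives $\widehat{z_i}=x_i$ and $\widehat{z^2}=x^2+\lambda$. Weyl ordering is treated at the end of Section~5.

We assume throughout that $V$ is measurable and polynomially bounded, and that $\half z^2+V\ge cz^2-C$ for some $c>0$. Then $A$ is defined by a closed quadratic form and has compact resolvent. The $x_i$ are $A$-bounded with relative bound zero.

The operator $H$ is symmetric on $D(A)\otimes\cS$, where $\cS\subset\cF_y$ is the space of Schwartz vectors. When it is bounded below we take its Friedrichs extension. In the other cases considered below, $V$ is a bounded function plus a function with bounded second derivatives, and $H$ is essentially self-adjoint. To see this, discard the bounded part and put $N_0=1+x^2+y^2$. The commutator $[x^2,\widehat V]$ is proportional to the quantization of $z\times\nabla V=O(1+z^2)$. Hence $\|H\Psi\|\le C\|N_0\Psi\|$ and $\pm i[H,N_0]\le CN_0$, which are the hypotheses of Nelson's commutator theorem \cite[Thm.~X.37]{RS}.

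Let us recall the classical reduction in these variables. For $\mu=0$ the position enters the action without time derivatives and can be eliminated. If $1+V''\ge c>0$, the reduced Hamiltonian at $y=q$ is
\begin{equation}
\cE_\cl(q)=\min_z\big[\half(z-q)^2+V(z)\big]=V(x_0)+\half\vE(x_0)^2,
\label{Ecl}
\end{equation}
where $\vE=-\nabla V$ and the minimizer $x_0(q)$ solves $q=x_0-\vE(x_0)$. This is the expression found in \cite{DH0}; the Peierls form $V(q)$ is its first approximation for weak potentials. Since $\nabla\cE_\cl=q-x_0$, Hamilton's equation $\dot q=-\eps\nabla\cE_\cl$ is the Hall law, $\dot q=\eps\vE(x_0)$.

\section{The reduced Hamiltonian}

The quantum counterpart of the minimization (\ref{Ecl}) is an eigenvalue problem in $\cF_x$. Let
\begin{equation}
K(q)=\half(x-q)^2+\widehat V=A-x\cdot q+\half q^2,
\qquad
\cE(q)=\min\operatorname{spec}K(q).
\label{K}
\end{equation}
Suppose that this eigenvalue is simple, with normalized eigenvector $\varphi=\varphi_q$ and projector $P$. We write
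\[
\bar x=\la\varphi,x\varphi\ra,\qquad \xi=x-\bar x,\qquad L=K(q)-\cE(q),
\]
and denote by $R$ the inverse of $L$ on $\varphi^\perp$, extended by $R\varphi=0$. We say that the \emph{gap condition} holds at $q$, with constant $\gamma>0$, if $\cE(q)$ is simple and
\begin{equation}
\la f,Lf\ra\ \ge\ \gamma\,\big(\|\xi_1f\|^2+\|\xi_2f\|^2\big)
\qquad\hbox{for all } f\perp\varphi
\label{gap}
\end{equation}
in the form domain. As $\xi^2\ge\lambda$, the gap above $\cE(q)$ is then at least $\gamma\lambda$. The condition is verified in Section~5.

We shall need the vectors and the Hermitian matrix
\begin{equation}
u_j=R\,\xi_j\varphi,\qquad w_{ij}=R\,\xi_iu_j,\qquad
\chi_{ij}=\la\xi_i\varphi,R\,\xi_j\varphi\ra .
\label{uwchi}
\end{equation}
The family $K(q)$ is analytic, with fixed domain, so that ordinary perturbation theory applies \cite{Kato}. Along a path $q(t)$ we fix the phase by $\la\varphi,\dot\varphi\ra=0$. Differentiating $L\varphi=0$, $LR=1-P$ and $RP=0$ gives $\dot L=-\dot q\cdot\xi$ and
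\begin{equation}
\dot\varphi=\dot q_j\,u_j,\qquad
\dot\xi_i=-2\dot q_j\Re\chi_{ij},\qquad
\dot R=\dot q_j\big(R\xi_jR-R^2\xi_jP-P\xi_jR^2\big),
\label{derivs}
\end{equation}
together with
\begin{equation}
\nabla\cE=q-\bar x,\qquad \cE''=1-2\Re\chi .
\label{gradE}
\end{equation}

The flow generated by $\cE$ is again a Hall flow. Indeed, let $V$ have bounded second derivatives, and let $\rho_q=|\la z|\varphi_q\ra|^2/2\pi\lambda$. Using the translate of $\varphi_q$ by a vector $d$ as a trial state, we get
\[
\cE(q+d)\le\cE(q)+\int\big[V(z+d)-V(z)\big]\rho_q(z)\,d^2z .
\]
There is equality at $d=0$, so the gradients of the two sides agree there. Thus
\begin{equation}
\dot q=-\eps\nabla\cE(q)=\eps\,\la\vE\ra_q,
\qquad
\la\vE\ra_q=\int\vE(z)\,\rho_q(z)\,d^2z ,
\label{Hall}
\end{equation}
which is the Hall law in the field $B_c=1$, with an averaged electric field. For other potentials we take $\dot q=-\eps\nabla\cE$ as the definition of the Hall flow.

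Uniformity in $\lambda$ comes from scale invariance. Divide $x$, $y$ and $q$ by $\sqrt\lambda$, and replace $V(z)$ by $V(\sqrt\lambda z)/\lambda$. This turns
\begin{equation}
(\lambda,\hbar)\quad\hbox{into}\quad(1,|\mu|),
\label{scaling}
\end{equation}
and leaves $H/\hbar$, $y^2/\hbar$, $\chi$ and $\gamma$ unchanged. It is hence enough to work at $\lambda=1$, provided that all constants depend on the potential through $\gamma$ only.

Let then $\lambda=1$. By (\ref{gap}), both $R^{1/2}$ and $\xi_iR^{1/2}$ have norm at most $\gamma^{-1/2}$. Taking products and adjoints,
\begin{equation}
\|R\|,\quad\|\xi_iR\|,\quad\|R\xi_i\|,\quad\|\xi_iR\xi_j\|,\quad|\chi_{ij}|\ \le\ 1/\gamma .
\label{basic}
\end{equation}
Now differentiate (\ref{uwchi}) using (\ref{derivs}). The only factor not covered by (\ref{basic}) is $P\xi_i$, and it occurs only as $P\xi_i\varphi=0$ or as $P\xi_iu_j=\chi_{ij}\varphi$. Consequently, with $C=C(\gamma)$,
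\begin{equation}
\|u_j\|+\|w_{ij}\|+\|\xi_kw_{ij}\|\le C,\qquad
\|\dot u_j\|+\|\dot w_{ij}\|+\|\dot R\|\le C|\dot q| .
\label{bounds}
\end{equation}

The same calculation gives
$\p_k\chi_{ij}=\la\xi_iu_k,u_j\ra+\la u_i,\xi_ku_j\ra+\la u_i,\xi_ju_k\ra$,
where each term is at most $\gamma^{-2}$ in modulus. Restoring $\lambda$, we find
\begin{equation}
|\p_i\p_j\p_k\,\cE|\le\frac{6}{\gamma^2\sqrt\lambda}\,.
\label{third}
\end{equation}
Thus, \emph{on any disc where the gap condition holds with a fixed $\gamma$, every limit of $\cE-\const$ as $\lambda\to\infty$ is a polynomial of degree at most two.}

\section{Hall motion and spectrum}

We now show that $\cE$ governs the unreduced quantum system. The calculations are made at $\lambda=1$, $\hbar=|\mu|$, and the conclusions are stated for general $\lambda$. We use the norm
\[
\|\psi\|_*=\|(1+y^2/\hbar)^2\psi\| .
\]
A product of $k\le4$ components of $y$, applied to $\psi$, has norm at most $C\hbar^{k/2}\|\psi\|_*$.

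Let $q(t)$ be a Hall trajectory along which (\ref{gap}) holds. The translations
$T(q)=\exp\big(-i(\eps q)\cdot y/\hbar\big)$
satisfy $T^*yT=y+q$. Moreover, $i\hbar T^*\dot T$ is equal to $(\eps\dot q)\cdot y=\nabla\cE\cdot y$ plus a real scalar. By (\ref{split}) and (\ref{gradE}),
\[
T^*HT=\cE+\nabla\cE\cdot y+L-\xi\cdot y+\half y^2 .
\]
The two terms $\nabla\cE\cdot y$ cancel in the moving frame. Hence, for a suitable real $\alpha(t)$ with $\alpha(0)=0$, the substitution $\Psi=e^{i\alpha}T(q)\Phi$ turns the Schr\"odinger equation into
\begin{equation}
i\hbar\dot\Phi=G\Phi,\qquad G=L-\xi\cdot y+\half y^2 .
\label{G}
\end{equation}

We compare $G$ with the quadratic operator on $\cF_y$,
\begin{equation}
M=\half y^2-\chi_{ij}y_iy_j=\half\,y\cdot\cE''y-\hbar\Im\chi_{12},
\label{M}
\end{equation}
by means of the map
\[
J\psi=\varphi\otimes\psi+u_j\otimes y_j\psi+w_{ij}\otimes y_iy_j\psi .
\]
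Since $Lu_j=\xi_j\varphi$ and $Lw_{ij}=\xi_iu_j-\chi_{ij}\varphi$, all terms of degree less than three in $y$ cancel in $GJ-JM$. We are left with
\begin{align}
(GJ-JM)\psi={}&u_j\otimes\big(\half y^2y_j-y_jM\big)\psi
-\xi_kw_{ij}\otimes y_ky_iy_j\psi\nonumber\\
&+w_{ij}\otimes\big(\half y^2y_iy_j-y_iy_jM\big)\psi .
\end{align}
Then (\ref{bounds}) implies
\begin{equation}
\|(GJ-JM)\psi\|\le C\hbar^{3/2}\|\psi\|_*,\qquad
\|J\psi-\varphi\otimes\psi\|\le C\hbar^{1/2}\|\psi\|_* .
\label{intertwine}
\end{equation}

Let now $\psi(t)\in\cS$ solve $i\hbar\dot\psi=M\psi$. The motion of $\varphi$ requires one more correction, $v=i\hbar\,\dot q_jRu_j$, chosen so that $Lv=i\hbar\dot\varphi$. The vector $\Phi=J\psi+v\otimes\psi$ belongs to $D(A)\otimes\cS$ and satisfies
\begin{align}
(G-i\hbar\p_t)\Phi={}&(GJ-JM)\psi-\xi_iv\otimes y_i\psi+v\otimes\chi_{ij}y_iy_j\psi\nonumber\\
&-i\hbar\big(\dot u_j\otimes y_j\psi+\dot w_{ij}\otimes y_iy_j\psi+\dot v\otimes\psi\big).
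\label{residual}
\end{align}
Put $s=|\dot q|$. As $\cE''$ is bounded, $|\ddot q|\le Cs$. Hence $\|v\|+\|\xi_iv\|\le C\hbar s$ and $\|\dot v\|\le C\hbar(s+s^2)$. The norm of (\ref{residual}) is therefore at most
\[
C\hbar\,(\delta+\delta^2)\,\|\psi\|_*,\qquad\hbox{where}\qquad\delta=\hbar^{1/2}(1+s),
\]
while $\|\Phi-\varphi\otimes\psi\|\le C\delta\|\psi\|_*$.

Both $s$ and $\|\psi\|_*$ grow at most by a factor $Ce^{Ct}$. For $\|\psi\|_*$ this holds because the Heisenberg equations of $M$ are linear, with bounded coefficients. By Duhamel's formula, the exact solution of (\ref{G}) with initial value $\varphi\otimes\psi(0)$ stays within $Ce^{Ct}(\delta_0+\delta_0^2)\|\psi(0)\|_*$ of $\varphi\otimes\psi(t)$, where $\delta_0=\delta(0)$. The term $\delta_0^2$ can be dropped, since the distance never exceeds $2\|\psi(0)\|$.

Undoing (\ref{scaling}), we obtain our first result. \emph{If the gap condition holds along the Hall trajectory up to time $t$, then, for all $\hbar>0$ and $0<|\mu|\le1$,}
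\begin{multline}
\Big\|\,e^{-itH/\hbar}\big[\varphi_{q(0)}\otimes T(q(0))\psi(0)\big]
-e^{i\alpha(t)}\,\varphi_{q(t)}\otimes T(q(t))\psi(t)\Big\|\\
\le\ Ce^{Ct}\Big(\sqrt{|\mu|}+\frac{|\mu|}{\sqrt\hbar}\,|\dot q(0)|\Big)\|\psi(0)\|_* ,
\label{main}
\end{multline}
\emph{where $C$ depends on $\gamma$ only.} The center of the packet follows (\ref{Hall}), and its shape evolves with (\ref{M}).

\medskip

Let us turn to the spectrum. Assume that the gap condition holds at a point $q_*$, and that, for some $\sigma>0$,
\begin{equation}
\cE(q_*+q)\ge\cE(q_*)+\half\sigma q^2\qquad\hbox{for all }q .
\label{well}
\end{equation}
Then $\nabla\cE(q_*)=0$, and $H-\cE(q_*)$ is unitarily equivalent to the operator $G$ taken at $q_*$. Moreover $\sigma\le\cE''(q_*)\le1$. The eigenvalues of $M$ are $\hbar m_k$, with
\[
m_k=\Omega\,(k+\half)-\Im\chi_{12},\qquad\Omega=\sqrt{\det\cE''(q_*)}\ \ge\sigma .
\]
Its normalized eigenvectors $\psi_k$ are Hermite states squeezed by a bounded amount, so that $\|\psi_k\|_*\le C(k,\sigma)$. We fix an integer $n$, and allow constants to depend on $\gamma$, $\sigma$ and $n$.

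We need two lower bounds. Firstly, $G+\hbar/2$ is the anti-normal quantization, in $\cF_y$, of the operator-valued function $K(q_*+q)-\cE(q_*)$, which is at least $\half\sigma q^2$. Hence
\begin{equation}
G\ge\half\sigma y^2-\half\hbar .
\label{lower1}
\end{equation}
Secondly, $P\xi_iP=0$ implies $\xi_i=\xi_i(1-P)+(1-P)\xi_iP$. The Schwarz inequality and (\ref{gap}) then give $|\la\xi\cdot y\ra|\le2\gamma^{-1/2}\la L\ra^{1/2}\la y^2\ra^{1/2}$ in any state, so that
\begin{equation}
G\ge\half L+\Big(\frac12-\frac2\gamma\Big)y^2 .
\label{lower2}
\end{equation}
Together they yield $L+y^2\le C(G+\hbar)$. In particular, $G$ has compact resolvent.

By (\ref{intertwine}), $J\psi_k$ is an approximate eigenvector. Hence $G$ has an eigenvalue within $C\hbar^{3/2}$ of $\hbar m_k$ for each $k\le n$.

It remains to exclude other low eigenvalues. Let $G\Psi=\hbar e\Psi$, with $\|\Psi\|=1$ and $e\le m_n+\sigma/2$, and put $c_k=\la\varphi\otimes\psi_k,\Psi\ra$. From $\la\Psi,(L+y^2)\Psi\ra\le C\hbar$ we get
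\[
\|(1-P)\Psi\|^2\le C\hbar,\qquad \sum_k(k+\half)|c_k|^2\le C .
\]
There is thus a $k_0=k_0(\gamma,\sigma,n)$ such that $\sum_{k\le k_0}|c_k|^2\ge3/4$ for small $\hbar$. For $k\le k_0$, the bounds (\ref{intertwine}) give
\[
|e-m_k|\,|\la J\psi_k,\Psi\ra|\le C\hbar^{1/2},\qquad
|\la J\psi_k,\Psi\ra-c_k|\le C\hbar^{1/2}.
\]
At most one $m_k$ is closer to $e$ than $\sigma/2$, and all the other $c_k$ with $k\le k_0$ are $O(\hbar^{1/2})$. For small $\hbar$ one index therefore has $|c_k|^2>1/2$, and for this index $|e-m_k|\le C\hbar^{1/2}$. By Bessel's inequality, two orthogonal eigenvectors cannot have $|c_k|^2>1/2$ for the same $k$. The low eigenvalues, counted with multiplicity, thus correspond one-to-one to $m_0,\dots,m_n$.

In conclusion, \emph{if (\ref{gap}) holds at $q_*$ and (\ref{well}) is satisfied, the eigenvalues $E_0\le E_1\le\dots$ of $H$ obey, for $|\mu|\le\mu_0$,}
\begin{equation}
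\Big|\,E_n-\cE(q_*)-\hbar\big[\Omega\,(n+\half)-\Im\chi_{12}\big]\Big|\le C\hbar\sqrt{|\mu|}\,,
\label{spectrum}
\end{equation}
\emph{where $C$ and $\mu_0>0$ depend on $\gamma$, $\sigma$ and $n$ only.}

\section{The critical limit}

The gap condition will be checked by a stability argument, which we state at $\lambda=1$. Let $N\ge cx^2$ be a fixed self-adjoint operator, so that $N^{-1/2}$ is compact. Let $K_\nu$ be a sequence of operators with $cN\le K_\nu\le CN$ as forms. Assume that $D_\nu=N^{-1/2}K_\nu N^{-1/2}$ converges strongly to $D$, and that $N^{1/2}DN^{1/2}$ has a simple lowest eigenvalue.

Then $D_\nu^{-1}\to D^{-1}$ strongly. By compactness, $N^{1/2}K_\nu^{-1}=D_\nu^{-1}N^{-1/2}$ converges in norm, and so does $K_\nu^{-1}$. The two lowest eigenvalues $e_0$ and $e_1$ of $K_\nu$, its ground state $\varphi_\nu$ (with suitable phases) and its reduced resolvent therefore converge. So does $N^{1/2}\varphi_\nu=e_0N^{1/2}K_\nu^{-1}\varphi_\nu$, and with it $x_i\varphi_\nu$, $\bar x$ and $\chi$. Finally, for $f\perp\varphi_\nu$ and large $\nu$,
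\begin{equation}
\la f,(K_\nu-e_0)f\ra\ge\Big(1-\frac{e_0}{e_1}\Big)\la f,K_\nu f\ra
\ge c'\la f,Nf\ra\ge\gamma\sum_i\|\xi_if\|^2 ,
\label{stab}
\end{equation}
with $\gamma>0$ independent of $\nu$, because $\bar x$ is bounded. If $\|D_\nu-D\|\le\eta$ with $\eta$ small, the same steps show that (\ref{stab}) holds and that $\bar x$ and $\chi$ are within $O(\eta)$ of their limits.

We apply this to three classes of potentials.

\medskip
\noindent(I) \emph{$V''$ is uniformly continuous, and $0<b_1\le1+V''\le b_2$.}

Move the origin to the point $x_0(q)$ of (\ref{Ecl}), and rescale. Then $K(q)=\const+\lambda\widehat U$, where $\half b_1z^2\le U\le\half b_2z^2$. We take $N=\half\widehat{z^2}$, whose eigenvalues are $1,2,\dots$ By the min-max principle $e_0\le b_2$ and $e_1\ge2b_1$. Also $\la\varphi,N\varphi\ra\le b_2/b_1$, which in the original variables implies
\begin{equation}
|\nabla\cE-\nabla\cE_\cl|=|\bar x-x_0|\le\sqrt{2\lambda\, b_2/b_1}\,.
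\label{toclassical}
\end{equation}

If $b_2<2b_1$, then (\ref{stab}) applies directly, and the gap condition holds with one $\gamma$ \emph{for all $q$ and all $\lambda$}.

For general $b_1,b_2$ it holds with one $\gamma$ for all $q$ and all small $\lambda$. Otherwise it would fail along a sequence $(\lambda_\nu,q_\nu,\gamma_\nu)$ with $\lambda_\nu,\gamma_\nu\to0$, and we may suppose that $V''(x_0(q_\nu))$ tends to a matrix $S$. Then $U_\nu\to U_\infty=\half z\cdot(1+S)z$ pointwise. By the Schwarz inequality,
\[
\|(D_\nu-D)f\|^2\le C\int\frac{(U_\nu-U_\infty)^2}{z^2}\,|\la z|N^{-1/2}f\ra|^2\,d^2z ,
\]
which tends to zero by dominated convergence. As $\widehat U_\infty$ is a harmonic oscillator, (\ref{stab}) gives a contradiction.

The map $\nabla\cE_\cl$ is Lipschitz. By (\ref{toclassical}) and Gronwall's lemma, the trajectories (\ref{Hall}) therefore tend to the classical ones as $\lambda\to0$. The error in (\ref{main}) vanishes at the same time if
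\begin{equation}
\mu^2\ll\hbar\ll|\mu|\to0 .
\label{window}
\end{equation}
\emph{In this regime the quantum packets follow the Faddeev--Jackiw reduced motion.}

\medskip
\noindent(II) \emph{$V=\half z\cdot Sz-\vE_0\cdot z+W$, where $S$ is a symmetric matrix with $1+S>0$, $\vE_0$ is constant, and}
\begin{equation}
|W(z)-W(z')|\le C\,(1+|z-z'|)^\beta,\qquad 0\le\beta<1 .
\label{W}
\end{equation}
Every bounded measurable $W$ is allowed, whatever its size. (Smoothing changes such a $W$ by a bounded function and makes its second derivatives bounded, as required in Section~2.)

For $W=0$ we have $\bar x=x_0=(1+S)^{-1}(q+\vE_0)$. Both $\cE$ and $\cE_\cl$ are then equal, up to constants, to
\begin{equation}
\cE_2(q)=\half\,q\cdot S(1+S)^{-1}q-\vE_0\cdot(1+S)^{-1}q .
\label{E2}
\end{equation}
For general $W$ we center at this $x_0$, rescale, and take for $N$ the quantization of $\half z\cdot(1+S)z$. The perturbation is
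\[
\lambda^{-1}\big[W(x_0+\sqrt\lambda z)-W(x_0)\big],
\]
which for $\lambda\ge1$ is at most $C\lambda^{\beta/2-1}(1+|z|)$ in modulus, for every $q$. Thus $\eta=C\lambda^{\beta/2-1}$. For large $\lambda$ the gap condition holds with one $\gamma$ in the whole plane, and, uniformly in $q$,
\begin{equation}
\nabla\cE-\nabla\cE_2=O\big(\lambda^{(\beta-1)/2}\big),\qquad
\cE''-\cE_2''=O\big(\lambda^{\beta/2-1}\big).
\label{convII}
\end{equation}
If $S>0$, then $\cE$ is uniformly convex for large $\lambda$, and (\ref{well}) holds as well.

\medskip
\noindent(III) \emph{$V=V_a+o(|z|^a)$ at infinity, where $V_a$ is continuous, positive for $z\ne0$, and homogeneous of degree $a>2$, and the lowest eigenvalue of $\widehat V_a$ is simple.}

The last requirement is met by $V_a=g|z|^a$. At $\lambda=1$ its eigenvalues are $g\,2^{a/2}\,\Gamma(n+1+a/2)/n!$, which increase strictly with $n$. The potential $V$ itself need not be radial or smooth.

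Take $N=\widehat V_a$, and restrict $q$ to a disc $|q|\le r\sqrt\lambda$. In the rescaled variable, $\lambda^{-a/2}K(q)$ is, up to a constant, the quantization of a function which differs from $V_a$ by at most $o(1)(1+|z|^a)$ as $\lambda\to\infty$. So $\eta\to0$, and (\ref{stab}) applies to $\lambda^{-a/2}K(q)$. For $K(q)$ itself this means
\begin{equation}
\gamma\ge c\,\lambda^{a/2-1},\qquad\hbox{and hence}\qquad\chi=O(\lambda^{1-a/2})\to0 .
\label{convIII}
\end{equation}
Moreover $\bar x(q)/\sqrt\lambda$ tends, uniformly on the disc, to the mean position in the ground state of $N$. If $r$ exceeds the length of this vector, the continuous map $q\mapsto\bar x(q)$ sends the disc into itself for large $\lambda$. It has then a fixed point $q_*$, where $\nabla\cE=0$ by (\ref{gradE}). For even $V$ we have $q_*=0$. The proof of (\ref{lower2}) remains valid when $y$ is replaced by a numerical vector, and gives (\ref{well}) with $\sigma=1-4/\gamma$.

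\medskip

We can now let $\mu\to0$ at fixed $\hbar$. In case (II), we start the Hall trajectory at $q=0$. By (\ref{convII}), $q(t)$ converges to the trajectory of $\cE_2$. By (\ref{M}) and Duhamel's formula, $\psi(t)$ converges, up to a phase, to the evolution generated by $\half y\cdot\cE_2''y$. The change of frame which led to (\ref{G}), applied to the quadratic operator $\cE_2(y)$, shows that the limit of $T(q(t))\psi(t)$ is $e^{-it\cE_2(y)/\hbar}\psi(0)$, again up to a phase. Also, $\varphi_{q(t)}-\varphi_0=O(\lambda^{-1/2})$ by (\ref{derivs}) and (\ref{bounds}).

In case (III), we use the constant trajectory $q_*$ and measure $y$ from that point. Then $M\to\half y^2$ by (\ref{convIII}). In both cases the right-hand side of (\ref{main}) tends to zero, and the conclusion extends from $\cS$ to all of $\cF_y$ by density.

Writing $\varphi$ for $\varphi_0$ in case (II) and for $\varphi_{q_*}$ in case (III), we have proved the following. \emph{Let $\hbar$ be fixed, and let $B\to B_c$ from either side. For every $\psi\in\cF_y$, uniformly on bounded time intervals,}
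\begin{equation}
\big\|\,e^{-itH/\hbar}(\varphi\otimes\psi)-e^{i\alpha}\,\varphi\otimes e^{-itH_\red/\hbar}\psi\,\big\|\longrightarrow0,
\label{limit}
\end{equation}
\emph{where the real phase $\alpha=\alpha(\mu,t)$ does not depend on $\psi$, and}
\begin{equation}
H_\red=
\begin{cases}
\half\,y\cdot S(1+S)^{-1}y-\vE_0\cdot(1+S)^{-1}y&\hbox{in case (II)},\\[4pt]
\half\,y^2&\hbox{in case (III)}.
\end{cases}
\label{Hred}
\end{equation}
\emph{Furthermore, by (\ref{spectrum}), for each $n$,}
\begin{equation}
E_n-E_0\longrightarrow
\begin{cases}
n\hbar\,\sqrt{\det S/\det(1+S)}&\hbox{in case (II) with }S>0,\\[4pt]
n\hbar&\hbox{in case (III)}.
\end{cases}
\label{levels}
\end{equation}
In ordinary units the last spacing is $\hbar B_c/m$, the cyclotron energy computed with the real mass.

These conclusions are not tied to anti-normal ordering. The proofs of (\ref{main}) and (\ref{spectrum}) involve the operator $A$ only, and the stability argument applies to Weyl ordering in the following two cases.

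In (II), let $W$ be the Fourier transform of a finite measure, for example a smooth periodic function. Its Weyl operator is bounded by the total variation of the measure, so that $\eta=O(1/\lambda)$.

In (III), let $V$ be a polynomial with leading part $g|z|^{2l}$, $l\ge2$. At $\lambda=1$ the Weyl operator of $|z|^{2l}$ has the eigenvalues $\tau_n=(-1)^n\int_0^\infty t^le^{-t}L_n(2t)\,dt$, where $L_n$ is the Laguerre polynomial. The generating function of the $L_n$ gives
\[
(1-\zeta)\sum_n\tau_n\zeta^n=l!\,\Big(\frac{1+\zeta}{1-\zeta}\Big)^l .
\]
The $\tau_n$ are therefore positive and strictly increasing, and they grow as $n^l$. This operator dominates all monomials of lower degree as a form, so that $\eta=O(\lambda^{-1/2})$. In both cases (\ref{limit})--(\ref{levels}) hold unchanged.

\section{Examples}

Consider first a constant electric field in the presence of impurities, $V=-\vE_0\cdot z+W$, with $W$ bounded. This is case (II) with $S=0$, so that $H_\red=-\vE_0\cdot y$ and
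\begin{equation}
e^{-itH_\red/\hbar}=T(\eps\vE_0\,t).
\end{equation}
In the limit, every state of the guiding center is carried rigidly with the Hall velocity $\eps\vE_0/B_c$, however strong the impurities are.

The Peierls substitution would instead add $W(y)$ to the Hamiltonian. For $\vE_0=0$ and $W=W_0(\cos z_1+\cos z_2)$ it predicts the dynamics of Harper's operator, whereas (\ref{limit}) says that nothing moves. When $|W_0|<1/3$ this potential also belongs to class (I), with $b_2<2b_1$. Then (\ref{main}) holds with one constant for all $\lambda$, and describes the whole passage from the classical drift along the level curves of $\cE_\cl$ to rest.

The disappearance of $W$ can also be seen in first-order perturbation theory. The exact guiding center $Q=x+\eps p/B$ commutes with $p$, and the projection of $e^{ik\cdot x}$ to the lowest Landau level is
\[
\exp\Big(-\frac{\hbar k^2}{4B|\mu|}\Big)\,e^{ik\cdot Q}.
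\]
The form factor tends to zero with $\mu$ for each $k\neq0$.

\medskip

Our second example is the anharmonic oscillator,
\[
V=\half\omega^2z^2+\tfrac14g|z|^4,\qquad\omega>0,\quad g\ge0 .
\]
Here all values of $\lambda$ can be treated at once. Write $x^2=\lambda(2\hat n+1)$. The quantization of $|z|^4$ is $4\lambda^2(\hat n+1)(\hat n+2)$. Hence $K(0)$ is an increasing convex function of $\hat n$, with first gap
\[
\Delta=\lambda\,(1+\omega^2+4g\lambda),
\]
and $L\ge\Delta\,\hat n$. On $\varphi_0^\perp$ we have $x^2\le3\lambda\hat n$, so that (\ref{gap}) holds at $q_*=0$ with $\gamma=1/3$. Completing the square gives $\Delta\,\hat n-x\cdot q\ge-\lambda q^2/2\Delta$, so that (\ref{well}) holds with $\sigma=\omega^2/(1+\omega^2)$. Finally, $x_i\varphi_0$ lies in the first excited level, whence $2\Re\chi_{ij}=(\lambda/\Delta)\,\delta_{ij}$. Then (\ref{spectrum}) yields
\begin{equation}
E_n-E_0=\hbar\left[\,n\,\frac{\omega^2+4g\lambda}{1+\omega^2+4g\lambda}+O\big(\sqrt{|\mu|}\big)\right],
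\label{quartic}
\end{equation}
uniformly in $\hbar$ and $g$. For Weyl ordering, $4g\lambda$ is replaced by $2g\lambda$.

When $g\lambda\to0$ we recover the spacing $\hbar\omega^2/(1+\omega^2)$ of \cite{DH}. At fixed $\hbar$, however, any $g>0$ drives the spacing to $\hbar$ as $\mu\to0$. The limits $g\to0$ and $m^*\to0$ do not commute.

Eq.~(\ref{quartic}) can be checked for $\mu<0$, where the total number of quanta in the two planes is conserved, cf.~\cite{BNS}. The state with no quanta is then an exact eigenvector. Measured from its energy, $H$ acts on the states with one quantum by the matrix
\[
\begin{pmatrix}\hbar&-\sqrt{\hbar\lambda}\\-\sqrt{\hbar\lambda}&\Delta\end{pmatrix}.
\]
Its lower eigenvalue is $\hbar\,[1-\lambda/\Delta+O(\mu)]$, as required.

The pure powers $V=(z^2/2)^l$ were studied in \cite{Hor}, where three quantizations of the reduced model gave three different spectra, each growing as $n^l$. For $l\ge2$, Eq.~(\ref{levels}) shows that none of them is the limit of the unreduced theory. With either Weyl or anti-normal ordering, the limiting excitation energies are $n\hbar$, whatever $l$.

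\section{Discussion}

Dunne, Jackiw and Trugenberger \cite{DJT} let the real mass of an ordinary particle go to zero. The magnetic length then stays fixed, and the potential survives projection to the lowest Landau level. When the effective mass goes to zero the Landau levels also separate, but the size of the lowest orbit diverges as $\sqrt\lambda$. The orbits of $x$ at frozen $y$ are the ``instantaneous motions'' noticed in \cite{DH}, and $K(q)$ is their Hamiltonian. Classical reduction sets their amplitude to zero, which the uncertainty principle forbids. Quantizing the reduced system, as in \cite{DH,Hor}, defines a consistent model, but in general a different one from the limit (\ref{limit}).

The closest earlier calculation is that of Bellucci, Nersessian and Sochichiu \cite{BNS}. They use the commutators of \cite{NaPo}, which amounts to keeping $\lambda$ fixed as $\mu\to0$. For central potentials they identify $K(0)$ as the critical Hamiltonian, and expand around it to second order. The leading term of (\ref{quartic}) is an expression of that kind. What we add is a remainder estimate uniform in $\lambda$, the absence of other low levels, non-central potentials, and the dynamics. The uniformity is what gives access to the limit at fixed $\hbar$.

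The method of Section~4 is an adaptation of the wave-packet constructions of Hepp \cite{Hepp} and of Hagedorn \cite{Hag}; see \cite{PST} for a review of the time-dependent Born--Oppenheimer approximation. The bound (\ref{lower1}) is a coherent-state inequality of Berezin--Lieb type \cite{BL}. A quadratic effective Hamiltonian is known to arise in a similar way in the Rabi model at large frequency ratio \cite{HPP}. Whether quantization commutes with guiding-center reduction was recently asked in \cite{AJ} for an ordinary particle in an inhomogeneous magnetic field. The discrepancy found there concerns closed isomagnetic contours, and has a different origin from ours.

Our results concern one particle in a uniform magnetic field. They require the lowest eigenvalue of $K(q)$ to be simple, and say nothing about level crossings. The estimate (\ref{main}) is useful for times up to a small multiple of $\log(1/|\mu|)$ and, for moving packets, only when $\hbar\gg\mu^2$. We have not treated a non-uniform field which is critical along a curve.

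\end{document}
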